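\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage[colorlinks, linkcolor={blue}, citecolor={red}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}(\R)}
\newcommand{\Mp}{\mathcal{M}_+(\R)}
\newcommand{\Prob}{\mathcal{P}(\R)}
\newcommand{\Sub}{\mathcal{P}_{\le 1}(\R)}
\newcommand{\FD}{F^{\rm DMFT}}
\newcommand{\FI}{F^{\rm IPT}}
\newcommand{\FB}{F^{\rm BU}}
\newcommand{\nb}[1]{\left\|#1\right\|_\beta}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short existence proof for IPT-DMFT.}
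\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Canc\`es, Kirsch and Perrin-Roussel: the Dynamical Mean-Field Theory (DMFT) equations for the Hubbard model, closed with the Iterated Perturbation Theory (IPT) solver, have a solution for all values of the parameters. We compare two spectral measures through the $L^2$ distance between their imaginary-time Green's functions. For this distance, the positive measures of mass at most one form a compact set, and two elementary inequalities show that the DMFT map is Lipschitz. Schauder's theorem then applies. The Lipschitz constant is explicit, and also gives uniqueness and convergence of the DMFT iteration at high temperature.
\end{abstract}

\tableofcontents

\section{Introduction}

Dynamical Mean-Field Theory (DMFT) approximates a lattice of interacting fermions by one site coupled to a self-consistent bath \cite{GK92,GKKR96}. Its unknowns are a hybridization function $\Delta$, which describes the bath, and a self-energy $\Sigma$. An impurity solver computes $\Sigma$ from $\Delta$, and the Bath Update (BU) computes $\Delta$ from $\Sigma$. Iterated Perturbation Theory (IPT) is a solver based on a second-order expansion in the interaction \cite{GK92,ZRK93}.

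Building on Lindsey's thesis \cite{Lin19}, Canc\`es, Kirsch and Perrin-Roussel \cite{CKP24} wrote the IPT-DMFT loop as a map $\FD$ on the probability measures on $\R$, and showed that this map always has a fixed point. Their proof \cite[Sections 4.4--4.7]{CKP24}, the only one we know, verifies the hypotheses of a theorem of Schauder type for the weak topology. For continuity, it reads moments off asymptotic expansions of Pick functions, uses a density argument to obtain weak convergence, upgrades this to convergence in Wasserstein distance, and controls a triple convolution with optimal couplings. For compactness, it uses a uniform bound on second moments and Prokhorov's theorem.

The aim of this article is to prove the same theorem without these steps. We keep the formulation of \cite{CKP24} and the recourse to Schauder's theorem, and make two changes.
\begin{itemize}
\item We take as the norm of a measure the $L^2$ norm of its imaginary-time Green's function. By Parseval's identity, this norm can be computed in imaginary time or on the Matsubara frequencies. Each step of the loop acts \emph{pointwise} in one of these two representations, as a cube in the first or a resolvent in the second. Continuity thus reduces to two inequalities between numbers.
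\item We let the loop act on all positive measures of mass \emph{at most} one. This set is compact, and the output of the loop has mass exactly one whatever the input. Hence no tightness estimate is needed.
\end{itemize}

Several ingredients come from earlier work. Alternating between imaginary time and Matsubara frequencies is the usual way to implement IPT \cite{GKKR96}, and the fact that Matsubara data determine the spectral measure goes back to Baym and Mermin \cite{BM61}. That the steps of the loop are well defined on measures was shown in \cite{CKP24}; we prove it again in a few lines, using Nevanlinna's theorem as they do. The stability of positive spectral representations under cubes and Dyson equations also appears in the study of the Sachdev--Ye--Kitaev model, whose Schwinger--Dyson equation is a symmetric relative of IPT-DMFT. Existence and uniqueness for that equation are proved by He \cite{He26} and by Schmidhuber and Zlokapa \cite[Appendix D]{SZ26}, the latter by a minimization argument. Finally, our uniqueness corollary is a cutoff-free counterpart of a result of \cite{CKP25} on the discretized equations. A contraction result for the exact solver on the Bethe lattice is given in \cite{Tro26}. We use no result from these papers.

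Section~\ref{sec:model} recalls the equations and defines $\FD$. Section~\ref{sec:results} lists the classical theorems that we need, introduces the norm, and states the results. Section~\ref{sec:proofs} contains the proofs.

\section{IPT-DMFT for the Hubbard model}
\label{sec:model}

We work in the paramagnetic, single-site, translation-invariant setting of \cite[Section 2.5]{CKP24}, where the derivation can be found. Singling out one of the $L$ sites, we write the hopping matrix as
\[
\begin{pmatrix} 0 & W\\ W^\dagger & H^0_\perp\end{pmatrix},
\]
where $W\in\C^{1\times(L-1)}$ and $H^0_\perp\in\C^{(L-1)\times(L-1)}$ is Hermitian. The other parameters are the interaction $U\in\R$ and the inverse temperature $\beta>0$. The equations, posed on $\C_+=\{\Im z>0\}$, are
\begin{equation}\label{eq:dmft}
\Delta(z)=W\left(z-H^0_\perp-\Sigma(z)\right)^{-1}W^\dagger,\qquad \Sigma={\rm IPT}_\beta(U,\Delta).
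\end{equation}

Let $\M$ be the space of finite real Borel measures on $\R$ and $\Mp$ the cone of positive ones. Let $\Sub$ and $\Prob$ consist of the positive measures of mass at most one and exactly one, respectively. The Stieltjes transform of $\mu\in\M$ is
\[
S_\mu(z)=\int_\R\frac{d\mu(\eps)}{z-\eps},\qquad z\in\C\setminus\R .
\]
For $\mu\in\Mp$, it is analytic on $\C_+$ and satisfies there $\Im S_\mu\le0$ and $|S_\mu(z)|\le\mu(\R)/\Im z$. The unknowns are sought in the form
\[
\Delta=|W|^2S_\nu,\quad \nu\in\Prob,\qquad\qquad \Sigma=U^2S_\mu,\quad\mu\in\Mp,
\]
where $|W|^2=WW^\dagger$. The following definitions are those of \cite[Section 3.2]{CKP24}.

\paragraph{The IPT map.} Given $\nu$, let $\xi\in\Prob$ be the measure such that
\begin{equation}\label{eq:xi}
\forall z\in\C_+,\qquad S_\xi(z)=\frac{1}{z-|W|^2S_\nu(z)} .
\end{equation}
Then $\FI(\nu):=C(\xi)$, where
\begin{equation}\label{eq:C}
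C(\xi)(d\eps):=(1+e^{-\beta\eps})\,(\tilde\xi*\tilde\xi*\tilde\xi)(d\eps),\qquad \tilde\xi(d\eps):=\frac{\xi(d\eps)}{1+e^{-\beta\eps}} .
\end{equation}
The second equation in \eqref{eq:dmft} means that $\mu=\FI(\nu)$.

\paragraph{The Bath Update map.} Given $\mu$, let $\FB(\mu)$ be the measure $\nu'\in\Prob$ such that
\begin{equation}\label{eq:BU}
\forall z\in\C_+,\qquad |W|^2S_{\nu'}(z)=W\left(z-H^0_\perp-U^2S_\mu(z)\right)^{-1}W^\dagger .
\end{equation}
This definition presupposes $W\ne0$, which we assume from now on. (For $W=0$, the equations are solved by $\Delta=0$ and $\Sigma(z)=U^2/(4z)$.)

\medskip

Solving \eqref{eq:dmft} amounts to finding a fixed point of $\FD:=\FB\circ\FI$. The existence and uniqueness of $\xi$ and $\nu'$, and the finiteness of $C(\xi)$, are part of what we prove below.

\section{Main results}
\label{sec:results}

\subsection{Classical tools}

Besides integration theory, Parseval's identity and the injectivity of the Fourier transform on finite measures, we use three textbook theorems.

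\begin{theorem}[Nevanlinna {\cite[Chapter 3]{Akh65}, \cite[Chapter 3]{MS17}}]\label{thm:nev}
Let $f:\C_+\to\C$ be analytic, with $\Im f\le0$ and $iyf(iy)\to1$ as $y\to+\infty$. Then $f=S_\rho$ on $\C_+$ for a unique $\rho\in\Prob$.
\end{theorem}

\begin{theorem}[Helly \cite{Kal02}]\label{thm:helly}
Every sequence in $\Sub$ has a subsequence $(\mu_j)$ that converges vaguely to some $\mu\in\Sub$, that is, $\int\varphi\,d\mu_j\to\int\varphi\,d\mu$ for all continuous functions $\varphi$ vanishing at infinity.
\end{theorem}

\begin{theorem}[Schauder \cite{Sha16}]\label{thm:schauder}
A continuous map from a nonempty compact convex subset of a normed space into itself has a fixed point.
\end{theorem}

\subsection{Functional setting: the imaginary-time norm}

For $\mu\in\M$ and $0\le\tau\le\beta$, set
\[
k(\tau,\eps):=\frac{e^{-\tau\eps}}{1+e^{-\beta\eps}},\qquad g_\mu(\tau):=\int_\R k(\tau,\eps)\,d\mu(\eps),\qquad \nb{\mu}:=\|g_\mu\|_{L^2(0,\beta)} .
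\]
Since $0<k<1$, these quantities are finite, and $0\le g_\mu\le1$ when $\mu\in\Sub$. In physical terms, $-g_\mu$ is the imaginary-time Green's function with spectral measure $\mu$. The Matsubara frequencies are $\omega_n=(2n+1)\pi/\beta$, $n\in\Z$.

\begin{proposition}[Imaginary-time norm]\label{prop:norm}
The map $\nb{\cdot}$ is a norm on $\M$, for which $\Sub$ is compact. Moreover,
\begin{equation}\label{eq:parseval}
\forall\mu\in\M,\qquad \nb{\mu}^2=\frac2\beta\sum_{n\ge0}|S_\mu(i\omega_n)|^2 .
\end{equation}
\end{proposition}

Equations \eqref{eq:xi} and \eqref{eq:BU} are two instances of one operation, which we call the Dyson map.

\begin{proposition}[Dyson map]\label{prop:dyson}
Let $p\in\Prob$. For each $\mu\in\Mp$, there is a unique $D_p(\mu)\in\Prob$ such that
\[
\forall z\in\C_+,\qquad S_{D_p(\mu)}(z)=S_p\big(z-S_\mu(z)\big).
\]
For all $\mu,\mu'\in\Mp$, we have $\nb{D_p(\mu)-D_p(\mu')}\le(\beta/\pi)^2\nb{\mu-\mu'}$.
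\end{proposition}

The remaining step \eqref{eq:C} is a cube in imaginary time.

\begin{proposition}[Cube map]\label{prop:cube}
For $\xi\in\Prob$, the measure $C(\xi)$ is finite and $g_{C(\xi)}=g_\xi^3$. For all $\xi,\xi'\in\Prob$, we have $\nb{C(\xi)-C(\xi')}\le3\nb{\xi-\xi'}$.
\end{proposition}

\subsection{Existence of IPT-DMFT solutions}

We can now state the existence theorem of \cite[Section 3.3]{CKP24}, supplemented with a Lipschitz bound.

\begin{theorem}[Existence]\label{thm:main}
For all $\beta>0$, $U\in\R$, $W\neq0$ and Hermitian $H^0_\perp$, the map $\FD:\Prob\to\Prob$ is well defined, and there exists $\nu\in\Prob$ with $\FD(\nu)=\nu$. Moreover, $\FD$ is Lipschitz for $\nb{\cdot}$, with constant
\[
\kappa:=\frac{3\beta^4U^2|W|^2}{\pi^4}.
\]
\end{theorem}

Existence requires no condition on $\kappa$. When $\kappa<1$, the Lipschitz bound gives the following at once.

\begin{corollary}[High temperature or weak coupling]
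If $\kappa<1$, the fixed point $\nu$ is unique. For any $\nu^{(0)}\in\Prob$, the iterates $\nu^{(m+1)}=\FD(\nu^{(m)})$ then satisfy $\|\nu^{(m)}-\nu\|_\beta\le\kappa^m\|\nu^{(0)}-\nu\|_\beta$.
\end{corollary}

\begin{remark}
The matrix $H^0_\perp$ enters the proof only through its spectral measure for the vector $W^\dagger/|W|$, and this may be any probability measure. The results therefore hold unchanged when $H^0_\perp$ is a self-adjoint operator on a Hilbert space, which covers infinite lattices.
\end{remark}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:norm} (imaginary-time norm)}

Since $e^{i\omega_n\beta}=-1$, we have $\int_0^\beta e^{i\omega_n\tau}k(\tau,\eps)\,d\tau=-(i\omega_n-\eps)^{-1}$. By Fubini's theorem,
\[
\forall n\in\Z,\qquad\int_0^\beta e^{i\omega_n\tau}g_\mu(\tau)\,d\tau=-S_\mu(i\omega_n).
\]
The functions $\beta^{-1/2}e^{-i\omega_n\tau}$, $n\in\Z$, form an orthonormal basis of $L^2(0,\beta)$, and $S_\mu(i\omega_{-n-1})=\overline{S_\mu(i\omega_n)}$. So \eqref{eq:parseval} is Parseval's identity.

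Clearly $\nb{\cdot}$ is a seminorm. As $|k(\tau,\eps)|=k(\Re\tau,\eps)\le1$ on the strip $0<\Re\tau<\beta$, the function $g_\mu$ extends analytically to this strip. If $\nb{\mu}=0$, it vanishes on $(0,\beta)$, hence on the strip. In particular,
\[
\forall t\in\R,\qquad 0=g_\mu(\beta/2+it)=\int_\R e^{-it\eps}\,\frac{d\mu(\eps)}{2\cosh(\beta\eps/2)},
\]
and $\mu=0$ by injectivity of the Fourier transform.

Finally, from any sequence in $\Sub$, extract by Theorem~\ref{thm:helly} a subsequence $(\mu_j)$ with vague limit $\mu\in\Sub$. For $0<\tau<\beta$, the continuous function $k(\tau,\cdot)$ vanishes at infinity, so $g_{\mu_j}(\tau)\to g_\mu(\tau)$. Since $0\le g_{\mu_j}\le1$, dominated convergence gives $\nb{\mu_j-\mu}\to0$. Thus $\Sub$ is compact. \qed

\subsection{Proof of Proposition~\ref{prop:dyson} (Dyson map)}

Set $\zeta_\mu(z):=z-S_\mu(z)$ for $z\in\C_+$. Then $\Im\zeta_\mu(z)\ge\Im z$, so $f:=S_p\circ\zeta_\mu$ is analytic on $\C_+$ and $\Im f\le0$. In
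\[
iyf(iy)=\int_\R\frac{iy}{iy-S_\mu(iy)-\lambda}\,dp(\lambda),
\]
the integrand has modulus at most $1$ and tends to $1$ as $y\to+\infty$. Hence $iyf(iy)\to1$, and Theorem~\ref{thm:nev} gives the existence and uniqueness of $D_p(\mu)$. Next, for $z\in\C_+$,
\[
\left|S_{D_p(\mu)}(z)-S_{D_p(\mu')}(z)\right|
=\left|\int_\R\frac{S_\mu(z)-S_{\mu'}(z)}{(\zeta_\mu(z)-\lambda)(\zeta_{\mu'}(z)-\lambda)}\,dp(\lambda)\right|
\le\frac{|S_\mu(z)-S_{\mu'}(z)|}{(\Im z)^2}.
\]
Taking $z=i\omega_n$ with $n\ge0$, so that $\Im z\ge\pi/\beta$, and using \eqref{eq:parseval}, we obtain the Lipschitz bound. \qed

\subsection{Proof of Proposition~\ref{prop:cube} (cube map)}

For $0\le\tau\le\beta$, definition \eqref{eq:C} and Tonelli's theorem give
\[
\int_\R k(\tau,\eps)\,dC(\xi)(\eps)=\int_\R e^{-\tau\eps}\,d(\tilde\xi*\tilde\xi*\tilde\xi)(\eps)=\left(\int_\R e^{-\tau\eps}\,d\tilde\xi(\eps)\right)^3=g_\xi(\tau)^3 .
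\]
Since $k(0,\eps)+k(\beta,\eps)=1$, the mass of $C(\xi)$ is $g_\xi(0)^3+g_\xi(\beta)^3<\infty$. The Lipschitz bound follows from $|a^3-b^3|\le3|a-b|$ for $a,b\in[0,1]$. \qed

\subsection{Proof of Theorem~\ref{thm:main} (existence)}

Let $(u_j)$ be an orthonormal eigenbasis of $H^0_\perp$, with eigenvalues $\lambda_j$, and set $p:=|W|^{-2}\sum_j|Wu_j|^2\delta_{\lambda_j}\in\Prob$. For $\zeta\in\C_+$, we have
\[
S_{\delta_0}(\zeta)=\frac1\zeta,\qquad |W|^2S_p(\zeta)=W(\zeta-H^0_\perp)^{-1}W^\dagger .
\]
So \eqref{eq:xi} says that $\xi=D_{\delta_0}(|W|^2\nu)$, and \eqref{eq:BU} says that $\FB(\mu)=D_p(U^2\mu)$. By Propositions~\ref{prop:dyson} and~\ref{prop:cube}, $\FD$ is well defined and
\[
\FD(\nu)=D_p\Big(U^2\,C\big(D_{\delta_0}(|W|^2\nu)\big)\Big).
\]
By the same propositions, this formula extends $\FD$ to a map from $\Sub$ into $\Prob\subset\Sub$, which is Lipschitz with constant
\[
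(\beta/\pi)^2U^2\cdot3\cdot(\beta/\pi)^2|W|^2=\kappa .
\]
The set $\Sub$ is nonempty and convex, and it is compact by Proposition~\ref{prop:norm}. Theorem~\ref{thm:schauder} gives a fixed point $\nu\in\Sub$. Being a value of $D_p$, it lies in $\Prob$. \qed

\begin{thebibliography}{99}

\bibitem{Akh65}
Naum~I. Akhiezer.
\newblock {\em The Classical Moment Problem and Some Related Questions in Analysis}.
\newblock Oliver \& Boyd, Edinburgh, 1965.

\bibitem{BM61}
Gordon Baym and N.~David Mermin.
\newblock Determination of thermodynamic Green's functions.
\newblock {\em Journal of Mathematical Physics}, 2(2):232--234, 1961.

\bibitem{CKP24}
\'Eric Canc\`es, Alfred Kirsch, and Solal Perrin-Roussel.
\newblock A mathematical analysis of IPT-DMFT, 2024.
\newblock arXiv:2406.03384.

\bibitem{CKP25}
\'Eric Canc\`es, Alfred Kirsch, and Solal Perrin-Roussel.
\newblock A mathematical analysis of the discretized IPT-DMFT equations, 2025.
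\newblock arXiv:2505.21287.

\bibitem{GK92}
Antoine Georges and Gabriel Kotliar.
\newblock Hubbard model in infinite dimensions.
\newblock {\em Physical Review B}, 45(12):6479--6483, 1992.

\bibitem{GKKR96}
Antoine Georges, Gabriel Kotliar, Werner Krauth, and Marcelo~J. Rozenberg.
\newblock Dynamical mean-field theory of strongly correlated fermion systems and the limit of infinite dimensions.
\newblock {\em Reviews of Modern Physics}, 68(1):13--125, 1996.

\bibitem{He26}
Yukun He.
\newblock Free energy and spectral edge of the SYK model, 2026.
\newblock arXiv:2607.18998.

\bibitem{Kal02}
Olav Kallenberg.
\newblock {\em Foundations of Modern Probability}.
\newblock Springer, New York, second edition, 2002.

\bibitem{Lin19}
Michael Lindsey.
\newblock {\em The Quantum Many-Body Problem: Methods and Analysis}.
\newblock PhD thesis, University of California, Berkeley, 2019.

\bibitem{MS17}
James~A. Mingo and Roland Speicher.
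\newblock {\em Free Probability and Random Matrices}.
\newblock Fields Institute Monographs 35. Springer, New York, 2017.

\bibitem{SZ26}
Alexander Schmidhuber and Alexander Zlokapa.
\newblock Polynomial-time classical algorithms for mean-field models up to the glass transition, 2026.
\newblock arXiv:2610.06807.

\bibitem{Sha16}
Joel~H. Shapiro.
\newblock {\em A Fixed-Point Farrago}.
\newblock Universitext. Springer, Cham, 2016.

\bibitem{Tro26}
Aaron Trowbridge.
\newblock Complexity of real-time quantum impurity dynamics, 2026.
\newblock arXiv:2612.39674.

\bibitem{ZRK93}
X.~Y. Zhang, Marcelo~J. Rozenberg, and Gabriel Kotliar.
\newblock Mott transition in the $d=\infty$ Hubbard model at zero temperature.
\newblock {\em Physical Review Letters}, 70(11):1666--1669, 1993.

\end{thebibliography}

\end{document}
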